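\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{On Portenko's approximation in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portenko's theorem turns a one-dimensional drift concentrating at a point into a semi-permeable membrane. We prove its counterpart in every dimension, for drifts that concentrate at a hyperplane and fluctuate at random along it and in time. We assume only stationarity, ergodicity and an integrable bound in the normal variable; no mixing, reversibility, smallness or continuity is needed. For almost every realization of the drift, the diffusions converge to a Brownian motion with a deterministic membrane, described by a permeability and a slip vector. The same holds on open books, where the weights of the pages transform as on a star graph, provided that the drift is averaged as it is seen by the particle. The proof rests on an entropy estimate which prevents local time from concentrating on small parts of the membrane.
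\end{abstract}

\maketitle

\section{Introduction}
The simplest model of diffusion through a semi-permeable membrane is the skew Brownian motion of It\^o and McKean \cite{ito} and Walsh \cite{walsh}. According to Harrison and Shepp \cite{hs}, it is the solution to
\[ X_t=x+W_t+\beta L_t, \]
where $W$ is a Brownian motion, $L$ is the symmetric local time of $X$ at $0$, and $|\beta|\le 1$.

Portenko \cite{portenko} found that such a membrane can be made of an ordinary drift (see also \cite{legall}). If $a$ is a continuous integrable function with integral $\alpha$, then the diffusions with drifts $\eps^{-1}a(\eps^{-1}x)$ converge, as $\eps\to0$, to the skew Brownian motion with $\beta=\tanh\alpha$. Bobrowski and Pilipenko \cite{bp} have recently proved this by semigroup methods and carried it over to star graphs. There, drifts of masses $\alpha_i$ concentrating at the center change the weights $p_i$ of a Walsh process into
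\begin{equation}\label{intro:1}
\widetilde p_i=\frac{p_i\e^{2\alpha_i}}{\sum_j p_j\e^{2\alpha_j}}.
\end{equation}

A physical membrane, however, is a surface, and its properties vary from place to place. One would thus like to know what becomes of a drift $\eps^{-1}a(\eps^{-2}t,\eps^{-1}x)$ in $\R^d$ when $a$ decays in one direction only. Sturm--Liouville equations are of no help here, and the answer is not determined by the weak limit of the drifts (see Remark \ref{rem:1}). The periodic case is understood. Hairer and Manson \cite{hm} have shown that a periodic interface produces a drift proportional to local time, which may have a component parallel to the interface. Bogdanskii, Pavlyukevich and Pilipenko \cite{bpp} have proved the same for random walks, and have also treated independent random permeabilities in a model with no sliding along the membrane. In the periodic case the position of the particle on the membrane, taken modulo the period, lies in a compact set and so has an equilibrium distribution. For a general random drift there is neither compactness nor a formula for the equilibrium.

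Our aim is to show that nevertheless \emph{every} stationary ergodic drift with a bounded integrable majorant in the normal variable yields a deterministic membrane. This is Theorem \ref{thm:1}, stated in Section \ref{sec:flat}. To our knowledge it is new even for time-independent drifts with finite range of dependence. No result of this generality can be expected for drifts spread over the whole space: a random walk in a uniformly elliptic, mixing environment may escape in each of two opposite directions with positive probability \cite{bzz}.

In Section \ref{sec:book} we pass to open books, the multidimensional relatives of star graphs. Theorem \ref{thm:2}, which contains Theorem \ref{thm:1}, also identifies the limit. It turns out that \eqref{intro:1} remains true if $\alpha_i$ is computed from the drift as seen by the particle.

Section \ref{sec:key} is the heart of the paper. We show there that, however an adapted drift of the permitted size is chosen, a set of small measure can carry only a small part of the expected local time. In Section \ref{sec:proof} this estimate is used to construct the missing equilibrium and to prove the theorems. Throughout, the membrane is flat and the medium away from it is homogeneous; the periodic bulk coefficients allowed in \cite{hm} are not considered.

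Let us finally mention related work and the ideas we borrow. Periodic oblique reflection has been homogenized in \cite{tanaka,bdls}. In random media there are results on diffusions in divergence form with a reflecting boundary \cite{rhodes,cck}, and on random boundary data under mixing assumptions \cite{fks}. Time-independent oblique reflection in the plane can be handled by conformal mappings \cite{bcmr}. The scheme of Section \ref{sec:proof} is that of Papanicolaou and Varadhan \cite{pv} and Kozlov \cite{kozlov}, with our estimate playing the part that Aleksandrov's inequality plays in \cite{pv}. The reduction to a nonlocal equation on the boundary is in the spirit of \cite{gs}. Freezing the direction of a vector measure and inverting the resulting elliptic multiplier is a device of De Philippis and Rindler \cite{dpr}; for the use of entropy along the heat flow in that circle of problems see \cite{dgpr}.

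\section{Portenko-type approximation of a flat membrane}\label{sec:flat}

Let $m\ge1$ and $d=m+1$. Points of $\R^d$ are written as $(y,r)\in\R^m\times\R$, and the membrane is to lie at $r=0$. The medium is a probability space $(\Omega,\PP)$ with a jointly measurable, measure-preserving and ergodic group of shifts $\tau_z$, $z=(t,y)\in\R^{1+m}$. Media that do not change in time correspond to $\tau_{(t,0)}$ being the identity.

We are given a measurable $a\colon\Omega\times\R\to\R^d$ such that
\begin{equation}\label{dom}
|a(\omega,r)|\le A(|r|),\qquad \omega\in\Omega,\ r\in\R,
\end{equation}
where $A$ is a bounded integrable Borel function on $[0,\infty)$. For fixed $\omega$, let $X^\eps$ solve
\[
\mathrm dX^\eps_t=a_\eps(t,X_t^\eps)\ud t+\mathrm dW_t,\qquad
a_\eps(t,y,r)\coloneqq\eps^{-1}a\bigl(\tau_{(t/\eps^2,\,y/\eps)}\omega,\;r/\eps\bigr).
\]
By Girsanov's theorem, a solution exists and is unique in law.

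\begin{thm}\label{thm:1}
There are deterministic $\alpha\in\R$ and $\widetilde v\in\R^m$ such that the following holds for $\PP$-almost every $\omega$. Whenever the starting points of $X^\eps$ converge to an $x$, the processes $X^\eps$ converge in distribution in $C([0,\infty),\R^d)$ to the solution of
\[
X_t=x+W_t+(\widetilde v,\tanh\alpha)L_t,
\]
where $L$ is the symmetric local time at $0$ of the last coordinate of $X$.
\end{thm}

Formulae for $\alpha$ and for the \emph{slip} $\widetilde v$ are given in Section \ref{sec:book}.

\begin{remark}\label{rem:1}\

\textbf{(a)} If the medium does not change in time, the theorem gives convergence of semigroups, as in \cite{bp}. Namely, for continuous $f$ vanishing at infinity, $\E_xf(X^\eps_t)\to\E_xf(X_t)$ uniformly in $x$ and in $t$ from compact sets. For bounded $x$ this is because the starting points may move, and large $x$ are taken care of by Lemma \ref{lem:radial}~(b) below.

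\textbf{(b)} Integrability of $A$ is necessary. Suppose that $\int A=\infty$, let $a=(A(|r|),0,\dots,0)$, and start at the origin. The drift accumulated by time $1$ has length $\int_\R A(|r|)L_1^{\eps r}\ud r$, where $L^u$ is the Brownian local time at $u$. By Fatou's lemma this tends to infinity.

\textbf{(c)} Unlike in dimension one, $\alpha$ is not the mean mass of the normal drift. To see this, take $d=2$, a nonzero smooth compactly supported $\varphi\colon\R\to[0,1]$, and
\[
\rho\coloneqq(1+\tfrac12\varphi(r)\cos y)^{-1},\qquad
a\coloneqq\tfrac12\nabla\log\rho+\rho^{-1}\bigl(-\varphi'(r)\sin y,\ \varphi(r)\cos y\bigr).
\]
The normal component of $a_\eps$ converges weakly to $\frac14\int\varphi^2$ times the length measure of the line $r=0$. On the other hand, $\rho$ is the invariant density of the recurrent diffusion with drift $a$ on the cylinder $(\R/2\pi\mathbb Z)\times\R$, and $\int a\rho=0$. By the ratio ergodic theorem, the limit of $X^\eps$ is the standard Brownian motion.
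\end{remark}

\section{A version on the open book}\label{sec:book}

\subsection{The processes}
Let $k\ge1$; the index $i$ always runs through $\{1,\dots,k\}$. We identify the infinite star graph with the union of the nonnegative coordinate half-axes in $\R^k$. The \emph{open book} $\mathbb S$ is the product of $\R^m$ and this graph. It consists of $k$ half-spaces, called pages, glued along a copy of $\R^m$, called the binding. For a continuous process $X=(Y,Z)$ in $\mathbb S$ we write $Z=(R^1,\dots,R^k)$ and $R=\sum_iR^i$. If $R_t>0$, then $I_t$ denotes the page on which $X_t$ lies.

Fix invertible $m\times m$ matrices $\Sigma_i$. We consider weak solutions of
\begin{equation}\label{sys}
\begin{aligned}
\mathrm dY_t&=\Sigma_{I_t}\ud W_t+b_t\ud t+v_t\ud L_t,\\
\mathrm dR^i_t&=[R_t^i>0]\,(\mathrm dB_t+c_t\ud t)+p^i_t\ud L_t,
\end{aligned}
\end{equation}
where $[\cdot]$ is the Iverson bracket. Here $(W,B)$ is a standard Brownian motion in $\R^m\times\R$ with respect to a filtration $(\mathcal F_t)$, the coefficients are progressively measurable, and $(p^i_t)_i$ is a probability vector. The processes $X$ and $L$ are adapted, $L$ is continuous and non-decreasing, $L_0=0$, and we require that
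\[ \int_0^\infty R_t\ud L_t=0\qquad\text{and}\qquad\int_0^\infty[R_t=0]\ud t=0. \]
In particular, $\mathrm dR=\mathrm dB+c\ud t+\mathrm dL$.

Let $u(t,x)$ be a function whose restrictions $u_i(t,y,r)$ to the closed pages are of class $C^{1,2}$ and have a common value $u_0$ at $r=0$. Applying It\^o's formula to $u_0(t,Y)+\sum_i(u_i(t,Y,R^i)-u_0(t,Y))$ we see that, up to a local martingale,
\begin{equation}\label{ito}
\begin{aligned}
\mathrm du(t,X_t)={}&\bigl(\partial_t+\tfrac12\Delta_{I}+\tfrac12\partial_r^2+b\cdot\nabla_y+c\,\partial_r\bigr)u_{I}\ud t\\
&+\Bigl(v\cdot\nabla_yu_0+\sum\nolimits_ip^i\partial_ru_i\Bigr)\ud L,
\end{aligned}
\end{equation}
where $\Delta_i\coloneqq\operatorname{tr}(\Sigma_i\Sigma_i^{\top}\nabla_y^2)$.

\begin{lemma}\label{lem:uniq}
If $b=0$, $c=0$ and $p$ is constant, then $Z$ is the Walsh process with weights $p$, and is independent of $W$. If $v$ is constant too, the law of $X$ is determined by the starting point.
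\end{lemma}
\begin{proof}
By \eqref{ito}, $Z$ solves the martingale problem for the Feller generator of the Walsh process, and this determines its law (\cite[Thm.~4.4.1]{ek}; see also \cite{bpy}). The same is true after a change of measure with density $\exp(\int h\ud W-\frac12\int|h|^2)$, where $h\in L^2$ is deterministic, because $B$ remains a Brownian motion. These densities are total in $L^2(\sigma(W))$, so $Z$ and $W$ are independent. Finally, $L$ is determined by $R$, and for constant $v$ the first equation in \eqref{sys} is an explicit formula for $Y$.
\end{proof}

We call the process of the last statement the \emph{Walsh process on $\mathbb S$ with weights $p$ and slip $v$}.

We now put the book in the random medium. Let $p=(p^i)_i$ be a random probability vector and $v$ a bounded random vector in $\R^m$, both defined on $\Omega$. Let $b^i$ and $c^i$ be measurable functions on $\Omega\times(0,\infty)$, with values in $\R^m$ and $\R$ respectively, such that
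\[ |b^i(\omega,r)|\le A(r),\qquad |c^i(\omega,r)|\le A(r), \]
with $A$ as in \eqref{dom}. For fixed $\omega$, the medium seen by the particle is $\omega_t\coloneqq\tau_{(t,Y_t)}\omega$, and in \eqref{sys} we take
\begin{equation}\label{coef}
b_t=b^{I_t}(\omega_t,R_t),\quad c_t=c^{I_t}(\omega_t,R_t),\quad v_t=v(\omega_t),\quad p_t^i=p^i(\omega_t).
\end{equation}
By a \emph{Markov solution} we mean a family $\Pp_x^\omega$ of laws of solutions $(X,L)$ to \eqref{sys}, \eqref{coef} with $X_0=x$ such that
\begin{itemize}
\item[(a)] $\Pp_x^\omega$ depends measurably on $(\omega,x)\in\Omega\times\mathbb S$,
\item[(b)] given the past up to a finite stopping time $T$, the process $(Y_{T+\cdot}-Y_T,\,Z_{T+\cdot},\,L_{T+\cdot}-L_T)$ has law $\Pp^{\omega_T}_{(0,Z_T)}$.
\end{itemize}
There is exactly one such family if, for example, $p$ is constant and $v(\tau_{(t,y)}\omega)$ is uniformly Lipschitz in $y$. Indeed, Girsanov's theorem removes $b$ and $c$. Then $Z$ is a Walsh process independent of $W$ (that the Walsh process does solve the second equation is shown in \cite[Section~3]{bpp}), and $Y$ is obtained by Picard's iteration.

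\subsection{The main theorem}
An \emph{observable} $g$ consists of a bounded measurable $g_0$ on $\Omega$ and measurable functions $g_i$ on $\Omega\times(0,\infty)$ that are dominated by a bounded integrable function of $r$. We associate with it the additive functional
\[ D_t^g\coloneqq\int_0^tg_0(\omega_s)\ud L_s+\int_0^tg_{I_s}(\omega_s,R_s)\ud s. \]

\begin{thm}\label{thm:2}
Let $\Pp_x^\omega$ be a Markov solution.
\begin{itemize}
\item[(i)] There are a probability measure $\QQ\ll\PP$ on $\Omega$ and measures $\mu_i$ on $\Omega\times(0,\infty)$, whose marginals on $(0,\infty)$ have bounded densities $n_i$, with the following property. For each observable $g$ and $\PP$-almost every $\omega$,
\begin{equation}\label{aver}
\lim_{\varrho\to\infty}\ \sup_{|x|\le\varrho}\ \frac1\varrho\,\E_x^\omega\sup_{t\le\varrho^2}\bigl|D_t^g-\langle g\rangle L_t\bigr|=0,
\end{equation}
where $\langle g\rangle\coloneqq\int g_0\ud\QQ+\sum_i\int g_i\ud\mu_i$.
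\item[(ii)] Let $\bar p_i$ and $\bar v$ be the $\QQ$-means of $p^i$ and $v$. Let $\bar b_i(r)$ and $\bar c_i(r)$ be the conditional $\mu_i$-means of $b^i$ and $c^i$ given $r$ (zero where $n_i(r)=0$). Put $\alpha_i\coloneqq\int_0^\infty\bar c_i(r)\ud r$ and
\begin{equation}\label{eff}
\widetilde p_i\coloneqq\frac{\bar p_i\e^{2\alpha_i}}{\sum_j\bar p_j\e^{2\alpha_j}},\qquad
\widetilde v\coloneqq\frac{\bar v+2\sum_i\bar p_i\int_0^\infty\bar b_i(r)\,\e^{2\int_0^r\bar c_i}\ud r}{\sum_j\bar p_j\e^{2\alpha_j}}.
\end{equation}
Then, for $\PP$-almost every $\omega$ and whenever $x_\eps\to x$, the law of $(\eps X_{t/\eps^2})_{t\ge0}$ under $\Pp^\omega_{x_\eps/\eps}$ converges weakly to that of the Walsh process on $\mathbb S$ with weights $\widetilde p$ and slip $\widetilde v$, started at $x$.
\end{itemize}
\end{thm}

\begin{remark}
If the coefficients do not depend on $\omega$, the first formula in \eqref{eff} is \eqref{intro:1}.

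Theorem \ref{thm:1} is the case $k=2$, $\Sigma_i=\mathrm{Id}$, $p=(\frac12,\frac12)$, $v=0$. Indeed, let $R^1$ and $R^2$ be the positive and negative parts of the last coordinate of the diffusion with $\eps=1$. By Tanaka's formula, \eqref{sys} holds with $(b^1,c^1)(\omega,r)=a(\omega,r)$ and $(b^2,-c^2)(\omega,r)=a(\omega,-r)$. Since $\widetilde p_1-\widetilde p_2=\tanh(\alpha_1-\alpha_2)$, we obtain Theorem \ref{thm:1} with $\alpha=\alpha_1-\alpha_2$.
\end{remark}

\section{Local time does not concentrate}\label{sec:key}

The medium plays no role in this section. Fix $M>0$. We call a solution to \eqref{sys} with a deterministic starting point \emph{admissible} if
\[ |v_t|\le M,\qquad |b_t|\le A(R_t),\qquad |c_t|\le A(R_t) \]
for some bounded Borel $A$ with $\int_0^\infty A\le M$. This class is invariant under Brownian scaling. Constants denoted by $C$ depend only on $m$, $k$, $M$ and the $\Sigma_i$, and \emph{not} on $A$.

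\begin{proposition}\label{prop:key}
For each admissible process, each Borel set $E\subset\R^{1+m}$ of Lebesgue measure $|E|$, and each $N\ge2$,
\[ \ell(E)\coloneqq\E\int_0^1[(t,Y_t)\in E]\ud L_t\le N|E|+\frac C{\log N}. \]
\end{proposition}

Here is the idea. At scale $h$, the measure $\ell$ and the measures recording the drift near the binding satisfy approximately a nonlocal equation of order one. If their ratios were constant, this equation would be elliptic and would force $\ell$ to be nearly uniform at that scale. The ratios are not constant, but as $h$ varies they behave like a bounded martingale, so their oscillations are square summable over the scales. This bounds the entropy of $\ell$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:radial}
Admissible processes have the following properties.
\begin{itemize}
\item[(a)] $\E L_t\le C\sqrt t$, and $\E\int_0^tg(R_s)\ud s\le C\sqrt t\int_0^\infty g$ for Borel $g\ge0$.
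\item[(b)] $\E\sup_{s\le u\le t}|X_u-X_s|^4+\E(L_t-L_s)^4\le C(t-s)^2$.
\item[(c)] $L_\infty=\infty$ almost surely. If $R_0=0$, then $\Pp(L_t\le u)\le Cu/\sqrt t$.
\item[(d)] If $T$ is the first time $L$ reaches $u$, then $\E\bigl(\int_0^T[R_s\le K]\ud s\bigr)^2\le C_K(1+u)^2$, where $C_K$ depends only on $K$ and $M$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the energy inequality \cite[Ch.~VI]{dm}: if $\Gamma$ is continuous, adapted and non-decreasing, $\Gamma_0=0$, and $\E(\Gamma_\infty-\Gamma_s\,|\,\mathcal F_s)\le\gamma$ for all $s$, then $\E\,\Gamma_\infty^n\le n!\gamma^n$. Put $\mathfrak a(r)\coloneqq2\int_0^rA\in[0,2M]$ and $S(r)\coloneqq\int_0^r\e^{-\mathfrak a}$.

The function $G\coloneqq((S-S(R_0))^+)^2$ satisfies $G'(0)=0$ and $\frac12G''+A|G'|\le1$. Hence $\E G(R_t)\le t$, and so $\E(R_t-R_0)^+\le C\sqrt t$. Next, if $H'=\e^{2\mathfrak a}$, then $H'(0)=1$ and $\frac12H''-AH'\ge A$. Thus $\Gamma_t\coloneqq L_t+\int_0^tA(R_s)\ud s$ satisfies
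\[ \E\,\Gamma_t\le\E\bigl(H(R_t)-H(R_0)\bigr)\le C\sqrt t. \]
Replacing $A$ by $A+g/\int g$ and $M$ by $M+1$ gives (a) for bounded integrable $g$ with $\int g>0$, and the general case follows by monotonicity. The same argument, started at $s$, gives $\E(\Gamma_t-\Gamma_s\,|\,\mathcal F_s)\le C\sqrt{t-s}$. Since $C\Gamma$ dominates the finite variation part of $X$, the energy and Burkholder inequalities yield (b).

Because $\frac12S''+AS'=0$ and $S\ge0$, we have $L_t\ge\sup_{s\le t}\bigl(-\int_0^sS'(R)\ud B\bigr)-S(R_0)$. The martingale here is a Brownian motion run by a clock that is at least $\e^{-4M}t$ at time $t$. This proves (c).

Finally, let $H'(r)=2(K-r)^+\e^{2M-\mathfrak a(r)}$. This $H$ is bounded, and $H(R_t)+\int_0^t[R_s\le K]\ud s-H'(0)L_t$ is a supermartingale. So the conditional expectation of the time that remains to be spent in $[0,K]$ before $T$ never exceeds $C_K(1+u)$, and (d) follows from the energy inequality.
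\end{proof}

On $\R^{1+m}$ we use the parabolic distance $\|(t,y)\|\coloneqq(t^2+|y|^4)^{1/4}$. A ball of radius $r$ has volume proportional to $r^{m+2}$. A \emph{symbol of order $\gamma$} is a smooth function $\mathfrak m$ of $\zeta=(\zeta_0,\xi)\ne0$ such that $\mathfrak m(h^2\zeta_0,h\xi)=h^\gamma\mathfrak m(\zeta)$ for $h>0$. We denote by $\Op(\mathfrak m)$ the convolution operator that multiplies $\e^{\mathrm i\zeta\cdot z}$ by $\mathfrak m(\zeta)$. Thus $\nabla_y$ is of order $1$ and $\partial_t$ is of order $2$.

We need two kinds of symbols of order $1$:
\[
\lambda_i(\zeta)\coloneqq\bigl(|\Sigma_i^\top\xi|^2-2\mathrm i\zeta_0\bigr)^{1/2},\qquad
\lambda(\zeta)\coloneqq\int\frac{1-\cos\zeta\cdot z}{\|z\|^{m+3}}\ud z .
\]
Their real parts are comparable to $\|\zeta\|$. To see that $\lambda$ is smooth, write $\|z\|^{-m-3}$ as a sum of dyadic dilates of an even $\varphi\in C_c^\infty$. Then $\lambda(\zeta)=\sum_{j\in\mathbb Z}2^j(\widehat\varphi(0)-\widehat\varphi(4^{-j}\zeta_0,2^{-j}\xi))$, and off the origin this series may be differentiated term by term.

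Let $\Lambda_i\coloneqq\Op(\lambda_i)$, $\Lambda\coloneqq\Op(\lambda)$ and $\cP_h\coloneqq\e^{-h\Lambda}$. The operator $\e^{-r\Lambda_i}$ averages over the time and place at which the driftless motion, started at height $r$ on the $i$th page, reaches the binding. The $\cP_h$ form the semigroup of a symmetric L\'evy process. Hence both are contractions in $L^\infty$. Let $\pi_h$ be the kernel of $\cP_h$, and put
\[ \kappa_h^\gamma(z)\coloneqq h^\gamma(h+\|z\|)^{-m-2-\gamma}. \]
For $\gamma>0$ the integral of $\kappa_h^\gamma$ is finite and does not depend on $h$; moreover $\kappa_h^\gamma$ decreases in $\gamma$.

\begin{lemma}\label{lem:kernel}\
\begin{itemize}
\item[(a)] Let $\mathfrak m$ be of order $\gamma>0$ and let $\psi$ be $\lambda$ or $\lambda_i$. The kernel of $h^\gamma\Op(\mathfrak m\e^{-h\psi})$ is bounded in modulus by $C_{\mathfrak m}\kappa_h^\gamma$. The constant depends on $\mathfrak m$ only through $\gamma$ and the bounds for finitely many derivatives on $\{\frac12\le\|\zeta\|\le2\}$.
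\item[(b)] $C^{-1}\kappa_h^1\le\pi_h\le C\kappa_h^1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By scaling we may take $h=1$. Split the multiplier smoothly into pieces supported in $\{2^{j-1}\le\|\zeta\|\le2^{j+1}\}$. Rescaling and integration by parts bound the kernel of the $j$th piece by a constant times
\[ 2^{j(m+2+\gamma)}\e^{-2^j/C}(1+2^j\|z\|)^{-n}, \]
where we fix $n>m+2+\gamma$. Summation over $j\in\mathbb Z$ gives the claim.

(b) Fourier inversion gives $\pi_h\le Ch^{-m-2}$. By (a), $|\partial_h\pi_h(z)|\le C\|z\|^{-m-3}$, and since $\pi_h\to\delta_0$ as $h\to0$, we get $\pi_h(z)\le Ch\|z\|^{-m-3}$. This is the upper bound. For the lower one, note that the L\'evy density $\|z\|^{-m-3}$ dominates the integrable function $\kappa_1^1$. So the L\'evy process is the sum of a compound Poisson process with intensity $\kappa_1^1$ and an independent remainder, whose law at time $1$ we call $\nu$. Restricting to the event that the former jumps exactly once, we obtain $\pi_1\ge C^{-1}\kappa_1^1*\nu\ge C^{-1}\kappa_1^1$. Scaling completes the proof.
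\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We may assume that $\ell\ne0$. For $h\ge0$ we introduce finite measures on $\R^{1+m}$, the last one with values in $\R^m$:
\begin{align*}
\nu^h(f)&\coloneqq\E\int_0^1f(t,Y_t)\bigl(\mathrm dL_t+[R_t\le h]A(R_t)\ud t\bigr),\\
\sigma_i^h(f)&\coloneqq\E\int_0^1f(t,Y_t)\bigl(p_t^i\ud L_t+[0<R_t^i\le h]\,c_t\ud t\bigr),\\
J^h(f)&\coloneqq\E\int_0^1f(t,Y_t)\bigl(v_t\ud L_t+[R_t\le h]\,b_t\ud t\bigr).
\end{align*}
The total mass of $\nu^h$ is at most $C$, and $\sum_i\sigma_i^0=\ell$. The vector measure $V^h\coloneqq(\ell,\sigma_1^h,\dots,\sigma_k^h,J^h)$ satisfies $|V^h|\le C\nu^h$. We write $\ell_h\coloneqq\cP_h\ell$. All our errors will be bounded by a multiple of
\[ \theta(h)\coloneqq\sqrt h+\int_0^\infty A(r)\min(r/h,h/r)^{1/2}\ud r, \]
and the point of this definition is that
\begin{equation}\label{theta}
\int_0^1\theta(h)\frac{\mathrm dh}h\le2+4M.
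\end{equation}
In Steps 1--3, $h\in(0,1]$.

\subsubsection*{Step 1. An approximate equation} We claim that the function
\[ \Xi_h\coloneqq\Lambda^{-1/2}\cP_h\Bigl(\sum\nolimits_i\Lambda_i^*\sigma_i^h+\dv_yJ^h\Bigr),\qquad\text{where }\Lambda_i^*=\Op(\overline{\lambda_i}), \]
satisfies
\begin{equation}\label{step1}
\sqrt h\,\|\Xi_h\|_{L^1}\le C\theta(h).
\end{equation}
Take $g\in C_c^\infty(\R^{1+m})$ with $|g|\le1$, and put $f\coloneqq\Lambda^{-1/2}\cP_hg$ and $u_i(\cdot,r)\coloneqq\e^{-r\Lambda_i}f$. These functions are smooth with bounded derivatives, $\partial_ru_i=-\Lambda_iu_i$, and $(\partial_t+\frac12\Delta_i+\frac12\partial_r^2)u_i=0$. We apply Lemma \ref{lem:kernel}~(a) to one of the factors $\cP_h$ and $\e^{-r\Lambda_i}$, the other being a contraction, and obtain
\begin{equation}\label{ubounds}
|\nabla_{y,r}u_i|\le C(h+r)^{-1/2},\qquad|\partial_tu_i|+|\nabla^2_{y,r}u_i|\le C(h+r)^{-3/2}.
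\end{equation}
It follows that $|u(t',x')-u(t,x)|\le C(1+|x'-x|)$ for $t,t'\in[0,1]$. Indeed, raising a point by one unit on its page changes $u$ by at most $C$, and at heights $r\ge1$ all first derivatives are bounded by $C$. Points on different pages can be joined through the binding. Hence \eqref{ito} and Lemma \ref{lem:radial}~(b) give
\[
\Bigl|\E\int_0^1(b\cdot\nabla_yu_I+c\,\partial_ru_I)\ud t+\E\int_0^1\Bigl(v\cdot\nabla_yf-\sum\nolimits_ip^i\Lambda_if\Bigr)\ud L\Bigr|\le C.
\]
In the first integral, replace the derivatives of $u_I$ by their values at $r=0$ if $R\le h$, and by zero if $R>h$. By \eqref{ubounds} and Lemma \ref{lem:radial}~(a), the error is at most
\[ C\int_0^hA(r)rh^{-3/2}\ud r+C\int_h^\infty A(r)r^{-1/2}\ud r\le Ch^{-1/2}\theta(h). \]
After this replacement, the expression under the modulus sign equals $J^h(\nabla_yf)-\sum_i\sigma_i^h(\Lambda_if)=-\int\Xi_hg$. Since $\sqrt h\le\theta(h)$, this proves \eqref{step1}.

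\subsubsection*{Step 2. Approximate positivity} The measures $\sigma_i^h$ are signed, and the ellipticity of our equation is in doubt. We show that, with $K_0\coloneqq1+2M\e^{2M}$,
\begin{equation}\label{step2}
\bigl\|(\e^{-2M}\cP_{2h}\sigma_i^0-\cP_{2h}\sigma_i^h)^+\bigr\|_{L^1}+\bigl\|(\cP_{2h}\nu^h-K_0\ell_{2h})^+\bigr\|_{L^1}\le C\theta(h).
\end{equation}
Let $f\coloneqq\cP_{2h}g$, where $g$ is Borel and $0\le g\le1$. Then $|\nabla_yf|\le C/h$ and $|\partial_tf|+|\nabla_y^2f|\le C/h^2$. Fix $i$ and put $q(r)\coloneqq\sigma_i^r(f)$. Let $n\ge0$ be the density of the measure $\E\int_0^1f(t,Y_t)[R_t^i\in\mathrm dr]\ud t$ on $(0,\infty)$; it exists by Lemma \ref{lem:radial}~(a). The function $q$ is absolutely continuous, and $|q'|\le An$.

Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\eta\in C_c(0,h)$ put
\[ \varphi(r)\coloneqq\chi(r/h)\int_0^h\min(r,s)\eta(s)\ud s,\qquad\beta\coloneqq\int_0^hs|\eta(s)|\ud s. \]
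Then $\varphi(0)=0$ and $|\varphi|\le\beta$. On $[0,h]$ we have $\varphi'(r)=\int_r^h\eta$ and $\varphi''=-\eta$, whereas on $[h,2h]$ we have $h|\varphi'|+h^2|\varphi''|\le C\beta$.

Apply \eqref{ito} to $f(t,Y)\varphi(R^i)$ and take expectations. The local time term and the terms containing $\varphi'$ or $\varphi''$ on $\{R\le h\}$ add up to $\int_0^h\eta\,(q-\frac12n)$. All the remaining terms are bounded by
\[ 2\beta+\frac{C\beta}{h^2}\,\E\int_0^1[R_t\le2h]\ud t+\frac{C\beta}h\,\E\int_0^1A(R_t)\ud t\le\frac{C\beta}h. \]
As $\eta$ is arbitrary, $|n(r)-2q(r)|\le Cr/h$ for almost all $r<h$. Therefore $|q'|\le2Aq+CAr/h$. Since $q(0)\ge0$ and $\int_0^hA(r)r/h\ud r\le\theta(h)$, Gronwall's inequality yields
\[ \e^{-2M}q(0)-C\theta(h)\le q(r)\le\e^{2M}q(0)+C\theta(h),\qquad r\le h. \]
The left inequality says that $\e^{-2M}\sigma_i^0(f)-\sigma_i^h(f)\le C\theta(h)$. The right one implies $\int_0^hAn\le2M\e^{2M}\sigma_i^0(f)+C\theta(h)$, and summing over $i$ we get $\nu^h(f)-K_0\ell(f)\le C\theta(h)$. Taking suprema over $g$ gives \eqref{step2}.

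For a small constant $\epsilon_0>0$, call $z\in\R^{1+m}$ \emph{good} if at $z$
\[ \cP_{2h}\nu^h\le(K_0+1)\ell_{2h}\quad\text{and}\quad\cP_{2h}\sigma_i^h\ge\e^{-2M}\cP_{2h}\sigma_i^0-\epsilon_0\ell_{2h}\ \text{ for all }i, \]
and \emph{bad} otherwise. The $\sigma_i^0$ are nonnegative and add up to $\ell$, and $\re\lambda_i$ is comparable to $\|\zeta\|$. So we can fix $\epsilon_0$, depending on the same parameters as $C$, for which
\begin{equation}\label{ell}
\sum\nolimits_i\cP_{2h}\sigma_i^h(z)\re\lambda_i(\zeta)\ge C^{-1}\cP_{2h}\nu^h(z)\,\|\zeta\|\qquad\text{at all good }z.
\end{equation}
On the other hand, by \eqref{step2},
\begin{equation}\label{bad}
\int_{\text{bad points}}\ell_{2h}\le C\theta(h).
\end{equation}

\subsubsection*{Step 3. Summation over scales} For all $h>0$ let
\[ G_h\coloneqq h|\nabla_y\ell_h|+h^2|\partial_t\ell_h|+h|\Lambda\ell_h|,\qquad\mathcal I(h)\coloneqq\int G_h^2/\ell_h. \]
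By Lemma \ref{lem:kernel}, $G_h\le C\ell_h$, and so $\mathcal I\le C$. We will prove that
\begin{equation}\label{step3}
\int_0^1\mathcal I(h)\frac{\mathrm dh}h\le C.
\end{equation}

Fix $h\le1$ and a good point $z$, and freeze the ratios at $z$:
\[ w=(w_0,\dots,w_k,w')\coloneqq\frac{\cP_{2h}V^h(z)}{\cP_{2h}\nu^h(z)},\qquad U=(U_0,\dots,U_k,U')\coloneqq\cP_hV^h-w\,\cP_h\nu^h. \]
We have $|w|\le C$. By \eqref{ell}, the symbol $\mathfrak d\coloneqq\sum_iw_i\overline{\lambda_i}+\mathrm iw'\cdot\xi$ satisfies $\re\mathfrak d\ge\|\zeta\|/C$. By the definitions,
\[ \Op(\mathfrak d)\cP_h\nu^h=\Lambda^{1/2}\Xi_h-\sum\nolimits_i\Lambda_i^*U_i-\dv_yU',\qquad\ell_h=U_0+w_0\cP_h\nu^h. \]
Hence, for a symbol $\mathfrak m$ of order $\gamma\in\{1,2\}$,
\[ \Op(\mathfrak m)\ell_{2h}=\Op(\mathfrak m)\cP_hU_0+w_0\Op(\mathfrak m/\mathfrak d)\cP_h\Bigl(\Lambda^{1/2}\Xi_h-\sum\nolimits_i\Lambda_i^*U_i-\dv_yU'\Bigr). \]
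This holds everywhere, because both sides have the same integrable Fourier transform. The symbols acting on $U$ are of order $\gamma$, and the one acting on $\Xi_h$ is of order $\gamma-\frac12$. Their derivatives on $\{\frac12\le\|\zeta\|\le2\}$ are bounded independently of $z$ and $h$. Thus Lemma \ref{lem:kernel} gives
\begin{equation}\label{point}
G_{2h}(z)\le C\,\cP_h|U|(z)+C\sqrt h\,\bigl(\kappa_h^{1/2}*|\Xi_h|\bigr)(z).
\end{equation}
By the Cauchy--Schwarz inequality and the choice of $w$,
\[ \bigl(\cP_h|U|(z)\bigr)^2\le\cP_{2h}\nu^h(z)\;\cP_h\Bigl(\frac{|U|^2}{\cP_h\nu^h}\Bigr)(z)=\cP_{2h}\nu^h(z)\,\delta_h(z), \]
where
\[ \delta_h\coloneqq\cP_h\Bigl(\frac{|\cP_hV^h|^2}{\cP_h\nu^h}\Bigr)-\frac{|\cP_{2h}V^h|^2}{\cP_{2h}\nu^h}\ge0. \]
For nonnegative numbers, $G\le x+x'$ implies $G^2\le4x^2+2x'G$. So \eqref{point}, together with $G_{2h}\le C\ell_{2h}$, shows that at good points
\[ G_{2h}^2/\ell_{2h}\le C\delta_h+C\sqrt h\,\kappa_h^{1/2}*|\Xi_h|. \]
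At bad points we use $G_{2h}^2/\ell_{2h}\le C\ell_{2h}$. Then \eqref{step1} and \eqref{bad} yield
\begin{equation}\label{Ih}
\mathcal I(2h)\le C\int\delta_h+C\theta(h).
\end{equation}

Now put $\mathcal E(h)\coloneqq\int|\cP_hV^h|^2/\cP_h\nu^h$, so that $0\le\mathcal E\le C$. The function $(V,\nu)\mapsto|V|^2/\nu$ is Lipschitz on the convex cone $\{|V|\le C\nu\}$. Also, the total variations of $V^{2h}-V^h$ and $\nu^{2h}-\nu^h$ are at most $C\int_h^{2h}A\le C\theta(h)$. Consequently,
\[ \int\delta_h\le\mathcal E(h)-\mathcal E(2h)+C\theta(h). \]
For every $h_0\in(0,1)$ we have $\int_{h_0}^1(\mathcal E(h)-\mathcal E(2h))\frac{\mathrm dh}h\le\int_{h_0}^{2h_0}\mathcal E(h)\frac{\mathrm dh}h\le C$. Thus \eqref{step3} follows from \eqref{Ih} and \eqref{theta}.

\subsubsection*{Step 4. The entropy} Let $\mathcal H(h)\coloneqq\int(1+\ell_h)\log(1+\ell_h)$. The supremum and the integral of $\ell_1$ are at most $C$, so $\mathcal H(1)\le C$. Since $\partial_h\ell_h=-\Lambda\ell_h$,
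\[ -\mathcal H'(h)=\frac12\iint\bigl(\ell_h(z'+z)-\ell_h(z')\bigr)\log\frac{1+\ell_h(z'+z)}{1+\ell_h(z')}\,\frac{\mathrm dz'\ud z}{\|z\|^{m+3}}. \]
For $x\ge x'>0$,
\[ (x-x')\log\frac{1+x}{1+x'}\le(x-x')\log\frac x{x'}\le\Bigl(4+\log\frac x{x'}\Bigr)(\sqrt x-\sqrt{x'})^2. \]
Moreover, $\ell_h(z'+z)\le C(1+\|z\|/h)^{m+3}\ell_h(z')$ by Lemma \ref{lem:kernel}~(b). Therefore, with $\phi_h\coloneqq\sqrt{\ell_h}$,
\[ -\mathcal H'(h)\le C\int\log\Bigl(2+\frac{\|z\|}h\Bigr)\|\phi_h(\cdot+z)-\phi_h\|_{L^2}^2\,\frac{\mathrm dz}{\|z\|^{m+3}}. \]
The squared $L^2$ norms of $h\nabla_y\phi_h$, $h^2\partial_t\phi_h$ and $h\partial_h\phi_h$ do not exceed $\mathcal I(h)$. Hence, for $\|z\|=r$,
\[
\|\phi_h(\cdot+z)-\phi_h\|_{L^2}^2\le
\begin{cases}
C(r/h)^2\,\mathcal I(h),&r\le h,\\
C\mathcal I(r)+C\log(r/h)\int_h^r\mathcal I(s)\frac{\mathrm ds}s,&r>h.
\end{cases}
\]
In the second case we have replaced $\phi_h$ by $\phi_r$, at the cost of $2\|\phi_h-\phi_r\|_{L^2}\le2\int_h^r\mathcal I(s)^{1/2}\frac{\mathrm ds}s$, and used the first case. The image of $\|z\|^{-m-3}\ud z$ under $\|\cdot\|$ is a multiple of $r^{-2}\ud r$. Using Fubini's theorem and $\log^2(2+x)\le C\sqrt x$ for $x\ge1$, we arrive at
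\[ -\mathcal H'(h)\le C\frac{\mathcal I(h)}h+\frac C{\sqrt h}\int_h^\infty\mathcal I(s)s^{-3/2}\ud s. \]
The integral of the right-hand side over $(0,1)$ is at most
\[ C\int_0^1\mathcal I(s)\frac{\mathrm ds}s+C\int_1^\infty\mathcal I(s)s^{-3/2}\ud s\le C. \]
So $\mathcal H(h)\le C$ for all $h\le1$, and $\int_E\ell_h\le N|E|+C/\log N$. Letting $h\to0$ proves the proposition for open $E$. The general case follows by outer regularity of the Lebesgue measure. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof}

Choose $M$ so that all the $\Pp_x^\omega$ are admissible. For measurable $F\subset\Omega$, let $d_F(\omega,\varrho)$ be the fraction of the box $[-\varrho^2,\varrho^2]\times[-\varrho,\varrho]^m$ occupied by those $z$ for which $\tau_z\omega\in F$. Its $\PP$-mean is $\PP(F)$. By the multiparameter ergodic theorem for increasing convex sets \cite[Ch.~6]{krengel},
\begin{equation}\label{erg}
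\lim_{\varrho\to\infty}d_F(\omega,\varrho)=\PP(F)\qquad\text{for $\PP$-almost every }\omega.
\end{equation}
We will use Proposition \ref{prop:key} in the following form: for all $\omega$, $|x|\le\varrho$ and $N\ge2$,
\begin{equation}\label{occ}
\frac1\varrho\,\E_x^\omega\int_0^{\varrho^2}[\omega_t\in F]\ud L_t\le CN^{m+3}d_F(\omega,N\varrho)+\frac C{\log N}.
\end{equation}
To obtain it, apply the proposition to $\varrho^{-1}X_{\varrho^2t}$ and to the set of $(t,y)\in[0,1]\times[-N,N]^m$ with $\tau_{(\varrho^2t,\varrho y)}\omega\in F$. The paths that leave $[-N,N]^m$ contribute at most $CN^{-2}$, by Lemma \ref{lem:radial}~(b) and the Cauchy--Schwarz inequality.

\subsection{The equilibrium of the medium seen by the particle}
Let $\mathsf e_1,\mathsf e_2,\dots$ be standard exponential variables, independent of each other and of the process. Put $T_0\coloneqq0$, and let $T_j$ be the first time $L$ reaches $\mathsf e_1+\dots+\mathsf e_j$. For $j\ge1$ the time $T_j$ is finite and $X_{T_j}$ lies on the binding. Given the path, these times form a Poisson process of intensity $\mathrm dL$. Hence the expectation in \eqref{occ} is the expected number of $j\ge1$ such that $T_j\le\varrho^2$ and $\omega_{T_j}\in F$.

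The sequence $(\omega_{T_j})_{j\ge1}$ is a Markov chain in $\Omega$ with transition operator
\begin{equation}\label{Pi}
\Pi f(\omega)\coloneqq\E_0^\omega f(\omega_{T_1})=\E_0^\omega\int_0^\infty\e^{-L_t}f(\omega_t)\ud L_t=\E_0^\omega\int_0^{T_1}f(\omega_t)\ud L_t .
\end{equation}

\begin{lemma}\label{lem:01}
For each measurable $F\subset\Omega$, the set $\{\Pi1_F=0\}$ has $\PP$-measure $0$ or $1$.
\end{lemma}
\begin{proof}
Let $\Omega'$ be the set of $\omega$ such that $\Pi1_F(\tau_z\omega)=0$ for almost all $z\in(0,\infty)\times\R^m$. Then $\tau_z\Omega'\subset\Omega'$ for $z\in[0,\infty)\times\R^m$. So the increasing union $\bigcup_n\tau_{(-n,0)}\Omega'$ is invariant, and $\PP(\Omega')$ is $0$ or $1$. We show that $\Omega'=\{\Pi1_F=0\}$.

Let $x$ lie off the binding. By Girsanov's theorem, the law under $\Pp_x^\omega$ of the time and place of the first visit to the binding is equivalent to the Lebesgue measure on $(0,\infty)\times\R^m$. Hence, by the strong Markov property, $\Pp_x^\omega(\omega_{T_1}\in F)=0$ iff $\omega\in\Omega'$. Next,
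\[ \Pp_0^\omega(T_1>t,\ \omega_{T_1}\in F)=\E_0^\omega\bigl(\e^{-L_t}\,\Pp^{\omega_t}_{(0,Z_t)}(\omega_{T_1}\in F)\bigr). \]
For almost every $t$ we have $Z_t\ne0$ almost surely, and then this quantity vanishes iff $\tau_{(t,0)}\omega\in\Omega'$. Letting $t$ decrease to $0$ through such values, we see that $\Pi1_F(\omega)=0$ iff $\omega\in\Omega'$.
\end{proof}

\begin{proposition}\label{prop:Q}
There is a $\Pi$-invariant probability measure $\QQ\ll\PP$. For each bounded measurable $f$, the averages $f_n\coloneqq\frac1n\sum_{j=0}^{n-1}\Pi^jf$ converge to $\int f\ud\QQ$ $\PP$-almost surely. In particular, $\QQ$ is unique.
\end{proposition}
\begin{proof}
Let $\QQ_n(F)\coloneqq\frac1n\sum_{j=1}^n\int\Pi^j1_F\ud\PP$. By Lemma \ref{lem:radial}~(c), $\Pp_0^\omega(T_n>K^2n^2)\le C/K$ for all $K>0$. We apply \eqref{occ} with $\varrho=Kn$ and integrate over $\omega$ to get
\[ \QQ_n(F)\le\frac CK+\frac{CK}{\log N}+CKN^{m+3}\,\PP(F). \]
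Choosing first $K$ and then $N$ large, we see that the $\QQ_n$ have uniformly integrable densities with respect to $\PP$. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(\PP)$ to a probability measure $\QQ$. It is invariant, because $|\int(\Pi f-f)\ud\QQ_n|\le2\|f\|_\infty/n$.

Suppose that $\Pi1_F=1_F$ $\QQ$-almost surely and $\QQ(F)<1$. Then $\Pi1_F$ vanishes on a set of positive $\PP$-measure. By Lemma \ref{lem:01} it vanishes $\PP$-almost surely, and so $\QQ(F)=0$. Thus the stationary chain is ergodic. By Birkhoff's theorem and dominated convergence, $f_n\to\int f\ud\QQ$ outside a $\QQ$-null set $F$.

By invariance, $\Pi1_F=0$ $\QQ$-almost surely for this $F$, and by Lemma \ref{lem:01} again, $\PP$-almost surely. Hence $\Pi f_n\to\int f\ud\QQ$ $\PP$-almost surely. It remains to note that $|\Pi f_n-f_n|\le2\|f\|_\infty/n$.
\end{proof}

We now define the measures $\mu_i$ by
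\[ \int g\ud\mu_i\coloneqq\int_\Omega\E_0^\omega\int_0^{T_1}[R_t^i>0]\,g(\omega_t,R_t)\ud t\;\QQ(\mathrm d\omega). \]
By Lemma \ref{lem:radial}~(a) and (d), their marginals on $(0,\infty)$ have locally integrable densities $n_i$. The next lemma explains why the exponentials of \eqref{intro:1} survive.

\begin{lemma}\label{lem:n}
We have $n_i(r)=2\bar p_i\,\e^{2\int_0^r\bar c_i}$ for almost all $r$. In particular, $n_i$ is bounded and
\[ \bar p_i+\int c^i\ud\mu_i=\bar p_i\e^{2\alpha_i}. \]
\end{lemma}
\begin{proof}
For $\eta\in C_c(0,\infty)$ put $\varphi(r)\coloneqq\int_0^\infty\min(r,s)\eta(s)\ud s$. Under $\Pp_0^\omega$ the process $\varphi(R^i)$ vanishes at times $0$ and $T_1$. Its martingale part, stopped at $T_1$, is bounded in $L^2$ by Lemma \ref{lem:radial}~(d). So \eqref{ito}, \eqref{Pi} and the invariance of $\QQ$ give
\[ 0=\varphi'(0)\bar p_i+\int_0^\infty\bigl(\varphi'\bar c_i-\tfrac12\eta\bigr)n_i=\int_0^\infty\eta(s)\Bigl(\bar p_i+\int_0^s\bar c_in_i-\tfrac12n_i(s)\Bigr)\ud s. \]
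Thus $n_i(s)=2\bar p_i+2\int_0^s\bar c_in_i$ almost everywhere. Solving this linear equation and letting $s\to\infty$, we obtain both claims.
\end{proof}

\subsection{Averaging of additive functionals}
We are ready to prove \eqref{aver}. Let the $g_i$ be dominated by an integrable function $A_1$. By Lemmas \ref{lem:radial}~(a) and \ref{lem:n}, multiplying them by $[r\le K]$ changes the quantity under the limit in \eqref{aver} by at most $C\int_K^\infty A_1$. We may therefore assume that the $g_i$ vanish for $r>K$. Subtracting a constant from $g_0$, we may also assume that $\langle g\rangle=0$. In this subsection we write $D$ for $D^g$, and constants may depend on $g$.

Let $\mathsf v_j$ be the total variation of $D$ on $[T_j,T_{j+1}]$, $j\ge0$. By Lemma \ref{lem:radial}~(d), the conditional expectation of $\mathsf v_j^2$ given the past up to $T_j$ is at most $C$, whatever $\omega$ and $x$ are. In particular, $f(\omega)\coloneqq\E_0^\omega D_{T_1}$ is bounded. By \eqref{Pi} and the definition of $\mu_i$, we have $\int f\ud\QQ=\langle g\rangle=0$.

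Fix $n$, and let $f_n$ be as in Proposition \ref{prop:Q}. The bounded function $\psi\coloneqq\frac1n\sum_{0\le l<j<n}\Pi^lf$ satisfies $f=f_n+\psi-\Pi\psi$ everywhere. Hence, for $j\ge1$,
\[ D_{T_{j+1}}-D_{T_j}=f_n(\omega_{T_j})+\psi(\omega_{T_j})-\psi(\omega_{T_{j+1}})+\mathsf d_j, \]
where
\[ \mathsf d_j\coloneqq D_{T_{j+1}}-D_{T_j}-f(\omega_{T_j})+\psi(\omega_{T_{j+1}})-\Pi\psi(\omega_{T_j}). \]
The $\mathsf d_j$ are martingale differences, with conditional variances bounded by a constant $C_n$.

Let $\varrho\ge1$. The expected number of $j\ge0$ with $T_j\le\varrho^2$ is $1+\E_x^\omega L_{\varrho^2}\le C\varrho$. So, by Doob's inequality, the maximal modulus of the partial sums of $\sum_j[T_j\le\varrho^2]\mathsf d_j$ has second moment at most $CC_n\varrho$. Likewise,
\[ \E_x^\omega\max_j\,[T_j\le\varrho^2]\mathsf v_j^2\le\E_x^\omega\sum_j[T_j\le\varrho^2]\mathsf v_j^2\le C\varrho, \]
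which takes care of the first cycle and of the last, incomplete one. The terms with $\psi$ telescope. Enlarging $C_n$, we obtain
\[ \E_x^\omega\sup_{t\le\varrho^2}|D_t|\le C_n\sqrt\varrho+\E_x^\omega\int_0^{\varrho^2}|f_n(\omega_t)|\ud L_t. \]
Now use \eqref{occ} and \eqref{erg} with $F=\{|f_n|>\delta\}$. For almost every $\omega$, simultaneously for all $n$, all rational $\delta>0$ and all $N\ge2$,
\[ \limsup_{\varrho\to\infty}\sup_{|x|\le\varrho}\frac1\varrho\,\E_x^\omega\sup_{t\le\varrho^2}|D_t|\le C\delta+CN^{m+3}\,\PP(|f_n|>\delta)+\frac C{\log N}. \]
Here $C$ does not depend on $n$, since $\|f_n\|_\infty\le\|f\|_\infty$. By Proposition \ref{prop:Q}, the middle term tends to $0$ as $n\to\infty$. Letting then $N\to\infty$ and $\delta\to0$ completes the proof of part (i).

\subsection{Convergence of the processes}
Apply part (i) to the finite variation parts of $R^i$ and of the coordinates of $Y$, and fix an $\omega$ for which \eqref{aver} holds for these finitely many observables. Put $q\coloneqq\sum_j\bar p_j\e^{2\alpha_j}>0$. By Lemma \ref{lem:n}, the corresponding averages are $q\widetilde p_i$ and $q\widetilde v$. Let the superscript $\eps$ indicate Brownian rescaling. Then
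\begin{equation}\label{pre}
\begin{aligned}
Y_t^\eps&=Y_0^\eps+\sum\nolimits_i\int_0^t[R_s^{i,\eps}>0]\,\Sigma_i\ud W_s^\eps+\widetilde v\,qL_t^\eps+o(1),\\
R_t^{i,\eps}&=R_0^{i,\eps}+\int_0^t[R_s^{i,\eps}>0]\ud B_s^\eps+\widetilde p_i\,qL_t^\eps+o(1),
\end{aligned}
\end{equation}
where the terms $o(1)$ tend to zero in probability, uniformly on compact time intervals.

By Lemma \ref{lem:radial}~(b), the family $(X^\eps,qL^\eps,W^\eps,B^\eps)$ is tight. Let $(X,L,W,B)$ be a limit point as $\eps\to0$. Then $X$ has values in $\mathbb S$ and starts at $x$, and $(W,B)$ is a Brownian motion in the filtration generated by the limit. The process $L$ is non-decreasing, and the condition $\int R\ud L=0$ is preserved by locally uniform convergence. Also, the bound
\[ \E\int_0^t[R_s^\eps<\delta]\ud s\le C\delta\sqrt t \]
of Lemma \ref{lem:radial}~(a) passes to the limit by Fatou's lemma. So $X$ spends no time on the binding.

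By the same bound, replacing $[r>0]$ by $\min(r/\delta,1)$ changes the stochastic integrals in \eqref{pre}, and their analogues for the limit, by $O(\sqrt\delta)$ in $L^2$, uniformly in $\eps$. After this replacement the integrands are bounded continuous functions of $X^\eps$, so the integrals converge jointly with the processes \cite[Thm.~2.2]{kp}. Letting $\eps\to0$ and then $\delta\to0$, we conclude that the limit solves \eqref{sys} with $b=0$, $c=0$, $p=\widetilde p$ and $v=\widetilde v$. By Lemma \ref{lem:uniq} its law does not depend on the subsequence, and part (ii) is proved. \qed

\end{document}
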